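\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Fil}{{\rm Fil}}
\newcommand{\syn}{{\rm syn}}
\newcommand{\red}{{\rm red}}
\newcommand{\et}{{\text{\rm\'et}}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Murthy's conjecture over an absolutely integrally closed base}
\author{Claude}
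\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a normal domain with algebraically closed fraction field, of any dimension and characteristic. Let $A$ be a finitely generated $B$-algebra whose fibres have dimension at most $d$. We show that $F^d_\gamma K_0(A)$ and the motivic cohomology group $H^{2d}(A,\Z(d))$ are uniquely divisible if $d\ge3$. When $B$ is a field the proof also covers $d=2$, and gives Krishna's theorem on the Levine--Weibel Chow group. Over the ring of algebraic integers the case $d=2$ is false. We also prove a version for all $K$-groups.
\end{abstract}
\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

On an affine variety over an algebraically closed field, the obstruction to splitting a projective module of top rank is a 0-cycle. The classical constructions control this obstruction only up to a factorial, so it matters whether the group of 0-cycles has torsion. This paper treats the torsion problem for families of affine varieties, including arithmetic families.

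\subsection{Murthy's conjecture}
Let $A$ be a reduced affine algebra of dimension $d\ge 2$ over an algebraically closed field. Let $\CH^d(A)$ be its Levine--Weibel Chow group of 0-cycles \cite{LW}, and let $F^dK_0(A)$ be the image of this group in $K_0(A)$. Murthy \cite[Question~2.12]{Mu} asked whether $F^dK_0(A)$ is torsion-free. After work of Levine \cite{Le}, Srinivas \cite{Sr} and others, Krishna settled the question as follows.

\begin{thm}[Krishna \cite{Kr}]\label{thm:Krishna}
The group $\CH^d(A)$ is uniquely divisible and maps isomorphically onto $F^dK_0(A)$.
\end{thm}

\subsection{The relative torsion theorem}
A domain $B$ is \emph{absolutely integrally closed} if it is normal and its fraction field is algebraically closed. Examples are algebraically closed fields and their valuation rings, the ring $\ov\Z$ of all algebraic integers, and the absolute integral closure $R^+$ of any domain $R$. For a finitely generated $B$-algebra $A$, we write $\dim(A/B)$ for the largest dimension of a fibre of $\Spec A\to\Spec B$. We do not assume that $A$ is reduced or flat, and its Krull dimension may be infinite.

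In relative dimension $d$, the role of 0-cycles is played by cycles of codimension $d$. There are two natural groups of such cycle classes. One is the term $F^d_\gamma K_0(A)$ of Grothendieck's $\gamma$-filtration, which contains Murthy's Chern class $c_d(P)$ for every projective module $P$ of rank $d$. The other is the motivic cohomology group $H^{2d}(A,\Z(d))$ of Elmanto--Morrow \cite{EM} and Bouis \cite{Bo}. In the situation of Theorem~\ref{thm:Krishna}, both are $\CH^d(A)$ (see Corollary~\ref{cor:field}).

In one boundary case we shall need the condition
\begin{equation}\tag{$*$}
\text{$B$ is a field, or $B$ contains a field and $A$ is smooth over $B$.}
\end{equation}

\begin{thm}\label{thm:main}
Let $B$ be an absolutely integrally closed domain and let $A$ be a finitely generated $B$-algebra with $\dim(A/B)\le d$. Suppose that $d\ge3$, or that $d=2$ and $(*)$ holds. Then $F^d_\gamma K_0(A)$ and $H^{2d}(A,\Z(d))$ are uniquely divisible. The first group contains $[A/I]$ for every local complete intersection ideal $I\subset A$ of codimension $d$.
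\end{thm}

The proof does not use Theorem~\ref{thm:Krishna}, which we recover by taking $B$ to be a field.

\subsection{Higher $K$-groups}
Theorem~\ref{thm:main} comes from a statement about all $K$-groups. Let $\Fil^jK_n(A)$ denote the motivic filtration of $K_n(A)$, recalled in \S\ref{sec:review}.

\begin{thm}\label{thm:higher}
Let $B$ be an absolutely integrally closed domain, let $A$ be a finitely generated $B$-algebra with $\dim(A/B)\le d$, and let $j\ge d\ge 0$.
\begin{enumerate}
\item $H^i(A,\Z(j))$ is uniquely divisible if $i\ge j+2$ and $(i,j)\ne(d+2,d)$.
\item $\Fil^jK_n(A)$ is uniquely divisible if $n\le j-2$ and $(n,j)\ne(d-2,d)$.
\end{enumerate}
Under $(*)$, both conclusions also hold for the excluded pairs.
\end{thm}

\subsection{Sharpness}
The proof in \cite{Kr} reduces to surfaces. No such reduction is possible over a general base, because the statement for surfaces is false. The next result also shows that the codimension cannot be lowered, and that the hypothesis on the fraction field is essentially necessary.

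\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item Let $R=\ov\Z[1/2]$ and $A=R[x,y,z]/\big(z(z-y(y-x^2))\big)$. Then $F^2_\gamma K_0(A)\cong\Omega^1_{R/\Z}$, which is a nonzero torsion group. For every $d\ge2$, both excluded cases of Theorem~\ref{thm:higher} fail for a flat $\ov\Z$-algebra with reduced fibres.
\item For every $d\ge2$ and every algebraically closed field, there is a smooth affine $d$-fold for which $F^{d-1}_\gamma K_0$ has nonzero torsion.
\item Let $B$ be a domain whose fraction field is neither algebraically closed nor real closed. For every $d\ge1$, there is a smooth $B$-algebra of relative dimension $d$ for which $F^d_\gamma K_0$ has nonzero torsion.
\end{enumerate}
\end{thm}

We do not decide whether the bound $i\ge j+2$ can be relaxed when $j>d$. Nor do we decide whether smoothness alone can replace $(*)$ over every base of mixed characteristic.

\subsection{Applications}
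Theorem~\ref{thm:main} has a consequence in which the base ring is arbitrary.

\begin{cor}\label{cor:cover}
Let $R$ be any commutative ring and let $A$ be a finitely generated $R$-algebra with $\dim(A/R)\le d$, where $d\ge3$. Let $\xi\in F^d_\gamma K_0(A)$ and $m\ge1$. There is a finite surjective morphism $\Spec R'\to\Spec R$ such that the image of $\xi$ in $F^d_\gamma K_0(A\otimes_RR')$ is divisible by $m$, and is zero if $\xi$ is torsion.
\end{cor}

It also gives an integral form of a theorem of Krishna and Srinivas \cite{KS} on graded algebras over $\ov\Q$. The algebra in Theorem~\ref{thm:sharp}(1) is graded, so this statement too fails for $d=2$.

\begin{cor}\label{cor:graded}
Let $B$ be a localization of $\ov\Z$, and let $A=\bigoplus_{i\ge0}A_i$ be a finitely generated graded algebra over $A_0=B$ with $\dim(A/B)\le d$, where $d\ge3$. Then $F^d_\gamma K_0(A)=0$.
\end{cor}

\subsection{Related work}
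For smooth varieties over a field and away from the characteristic, Theorem~\ref{thm:higher} follows from Artin vanishing and Suslin's comparison theorem \cite{Su}. Our argument follows that pattern. Fasel and Yakerson \cite[Proposition~2.6]{FY} use it to show that $H^6(X,\Z(3))$ is torsion-free for singular affine threefolds in characteristic zero, and they attribute the case of arbitrary characteristic to Elmanto and Morrow. A comparison of motivic cohomology with the Levine--Weibel group, also due to Elmanto and Morrow, is recorded in \cite[Theorem~27.2]{BPS}. So the motivic approach over a field is not new here. For smooth schemes over a perfectoid valuation ring, Bouis and Kundu \cite[Corollary~D]{BK} identify mod $p$ motivic cohomology with that of the generic fibre.

Our contribution is the passage to arbitrary singular families over bases of any dimension and characteristic, and the failure for surfaces that comes with it.

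\subsection{Outline of the proofs}
We must show that certain motivic cohomology groups with finite coefficients vanish. In \S\ref{sec:artin} we prove that $\Spec A$ has \'etale cohomological dimension at most $d+1$, whatever the dimension of $B$. In \S\ref{sec:compare} we show that motivic and syntomic cohomology of $A$ agree modulo $p$ in weights $j\ge d$. In \S\ref{sec:vanish} we combine these results with the rigidity of syntomic cohomology, and treat the boundary case over a field by a tensor square argument. The torsion theorems and their applications are proved in \S\ref{sec:proofs}, and Theorem~\ref{thm:sharp} in \S\ref{sec:sharp}.

\subsection{Notations}
Rings are commutative, and schemes are quasi-compact and quasi-separated. A functor is \emph{finitary} if it commutes with filtered colimits of rings. The letters $p$ and $\ell$ denote arbitrary primes. In \S\S\ref{sec:review}--\ref{sec:proofs}, unless stated otherwise, $B$ is an absolutely integrally closed domain and $A$ is a finitely generated $B$-algebra with $\dim(A/B)\le d$.

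Every monic polynomial over $B$ splits. Hence the local rings of $B$ are strictly henselian, its residue fields are algebraically closed, and its reduced quotients of characteristic $p$ are perfect.

\section{Review of motivic cohomology and some preliminary results}\label{sec:review}

\subsection{The motivic filtration}
We use the following properties of the motivic complexes $\Z(j)(X)$, whose cohomology groups are written $H^i(X,\Z(j))$.

\begin{enumerate}
\item[(M1)] Non-connective $K$-theory has a multiplicative decreasing filtration $\Fil^jK$, $j\ge0$, by finitary Nisnevich sheaves of spectra, with graded pieces $\Z(j)[2j]$. It is complete on schemes of finite valuative dimension, and $\Z(0)=R\Gamma_{\rm cdh}(-,\Z)$ \cite[Theorems~C and~D]{Bo}. We write $\Fil^jK_n(X)$ for the image of $\pi_n\Fil^jK(X)$ in $K_n(X)$.
\item[(M2)] The filtration is split rationally by the Adams operations \cite[Theorem~C and \S4]{Bo}. Thus $\pi_n\Fil^jK(X)_\Q$ maps isomorphically onto the sum of the eigenspaces of weights $m\ge j$ in $K_n(X)_\Q$, and the eigenspace of weight $m$ is $H^{2m-n}(X,\Z(m))_\Q$.
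\item[(M3)] On smooth $\Z$-schemes, $\Z(j)$ is the Zariski sheafification of Bloch's cycle complex \cite[Theorem~A]{BK}.
\end{enumerate}

\subsection{Syntomic cohomology}
Let $\Z_p(j)^\syn$ be the syntomic cohomology of Bhatt--Lurie, and put $S(j)=\Z_p(j)^\syn/p$. For a ring $C$, let $\wh S(j)(C)$ be the mod $p$ syntomic cohomology of its $p$-completion, in the sense of \cite{BMS, AMMN}. It vanishes if $p$ is a unit in $C$, and equals $S(j)(C)$ if $p=0$ in $C$. We put
\[
T^j(C)=H^{j+1}\big(\wh S(j)(C)\big).
\]

\begin{enumerate}
\item[(S1)] $S(j)$ is a finitary \'etale sheaf. If $u\colon\Spec C[1/p]\to\Spec C$ is the inclusion, there is a fibre sequence \cite[\S8.4]{BL}
\[
R\Gamma_\et(\Spec C,u_!\mu_p^{\otimes j})\to S(j)(C)\to\wh S(j)(C).
\]
\item[(S2)] $\wh S(j)(C)$ lies in degrees $\le j+1$, and $T^j(C)\cong T^j(C/I)$ for every henselian pair $(C,I)$ (\cite[Theorem~5.2 and \S5]{AMMN}; see also \cite[\S5]{BEM}). Henselization along $p$ does not change $\wh S(j)$, so $T^j(C)\cong T^j(C/p)$ for every $C$.
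\item[(S3)] If $C$ is smooth over a perfect $\F_p$-algebra, $S(j)(C)$ is the complex $\Omega^j_C\to\Omega^j_C/d\Omega^{j-1}_C$ in degrees $j$ and $j+1$. The differential is the projection minus the inverse Cartier operator, and products on the kernels are wedge products (\cite[\S8]{BMS}, \cite{KM}).
\item[(S4)] There is a natural map $\Z(j)\to\Z_p(j)^\syn$, and the cofibre of its reduction modulo $p$ is the cdh sheafification $L_{\rm cdh}\tau^{>j}S(j)$ \cite[Theorem~5.10]{Bo}.
\item[(S5)] On $\F_p$-schemes, $\Q_p(j):=\Z_p(j)^\syn[1/p]$ is a cdh sheaf, and $\Q_p(j)[2j]$ is naturally a direct summand of ${\rm TC}[1/p]$ \cite[\S4.2]{EM}.
\end{enumerate}

\subsection{Some preliminary results}\label{sec:models}
Bounds on fibre dimension descend through limits \cite[Tag~05M5]{St}. Hence $A$ is a filtered colimit, along surjections, of finitely presented $B$-algebras of relative dimension $\le d$. If $A$ is finitely presented, then for every sufficiently large finitely generated subring $R\subset B$ we can write $A=A_0\otimes_RB$, with $A_0$ finitely generated over $R$ and $\dim(A_0/R)\le d$. We call $(R,A_0)$ a \emph{model} of $A$. Our Noetherian inductions take place on $\Spec A_0$.

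We call a $B$-algebra $C$ \emph{elementary} if $C_\red$ is \'etale over $(B/J)[t_1,\dots,t_e]$ for some radical ideal $J\subset B$ and some $e\le d$. An \'etale algebra over an elementary algebra is elementary.

\begin{lem}\label{lem:strat}
Let $(R,A_0)$ be a model of $A$. Every nonempty open subset of $\Spec A_0$ contains a nonempty principal open set $D(f)$ such that $A[1/f]$ is elementary.
\end{lem}
\begin{proof}
After localizing and killing nilpotents, we may assume that $A_0$ is a domain. Let $\fp$ be the kernel of $R\to A_0$ and put $J=\sqrt{\fp B}$. If $R/\fp$ has characteristic zero, put $R_1=R/\fp$. If it has characteristic $p$, put $R_1=(R/\fp)^{1/p^s}$ with $s$ large. In this case $R/\fp\to B/J$ extends to $R_1$, because $B/J$ is perfect.

In both cases $A_1=(A_0\otimes_RR_1)_\red$ is finitely generated over the Noetherian domain $R_1$. Its spectrum is homeomorphic to that of $A_0$, and its generic fibre is geometrically reduced. So for some nonzero $f\in A_0$, the ring $A_1[1/f]$ is \'etale over $R_1[t_1,\dots,t_e]$, with $e\le d$. Then $A_1[1/f]\otimes_{R_1}B/J$ is \'etale over $(B/J)[t_1,\dots,t_e]$, and hence reduced. It is a quotient of $A[1/f]$ by a nil ideal, so it equals $A[1/f]_\red$.
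\end{proof}

The first assertion of the next lemma is Anderson's contraction argument \cite{An}.

\begin{lem}\label{lem:cartier}
Suppose that $B$ has characteristic $p$. Let $C$ be a finitely generated $B$-algebra, $N$ a finitely generated $C$-module, and $\kappa\colon N\to N$ an additive map with $\kappa(c^pn)=c\,\kappa(n)$. Then $N$ is an increasing union of finitely generated $\kappa$-stable $B$-submodules, one of which contains all fixed points of $\kappa$. The map $1-\kappa$ is surjective.
\end{lem}
\begin{proof}
Let $x_1,\dots,x_r$ generate $C$ and let $n_1,\dots,n_s$ generate $N$. Let $N_\nu$ be the $B$-span of the elements $x^\alpha n_i$ with $|\alpha|\le\nu$. Choose $a$ such that $\kappa(x^\beta n_i)\in N_a$ whenever all entries of $\beta$ are less than $p$. Since $B$ is perfect, $\kappa(N_\nu)\subset N_{\lfloor\nu/p\rfloor+a}$. So $N_\nu$ is stable for $\nu\ge2a$, and every fixed point lies in $N_{2a}$.

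Let $e_1,\dots,e_m$ generate a stable $N_\nu$, and write $\kappa(e_i)=\sum_lq_{li}e_l$. Then
\[
(1-\kappa)\Big(\sum_iw_i^pe_i\Big)=\sum_l\Big(w_l^p-\sum_iq_{li}w_i\Big)e_l .
\]
For given $v_l\in B$, the equations $w_l^p-\sum_iq_{li}w_i=v_l$ define a finite free $B$-algebra of rank $p^m$. They have a solution in the fraction field of $B$, and it lies in $B$ by normality.
\end{proof}

\begin{cor}\label{cor:smoothp}
If $B$ has characteristic $p$ and $C$ is a smooth $B$-algebra with $\dim(C/B)\le j$, then $T^j(C)=0$.
\end{cor}
\begin{proof}
By (S3), we may assume that $C$ has pure relative dimension $j$. The Cartier operator $\kappa$ then identifies $\Omega^j_C/d\Omega^{j-1}_C$ with $\Omega^j_C$. So $T^j(C)$ is the cokernel of $1-\kappa$ on $\Omega^j_C$, and Lemma~\ref{lem:cartier} applies.
\end{proof}

\section{Artin vanishing over an absolutely integrally closed domain}\label{sec:artin}

\begin{thm}\label{thm:artin}
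For every torsion \'etale sheaf $\sF$ on $X=\Spec A$, we have $H^i_\et(X,\sF)=0$ for $i>d+1$.
\end{thm}

The bound $d$ is false in general. For example, $H^1_\et(\Spec\ov\Z,u_!\F_\ell)\ne0$ for the inclusion $u$ of $\Spec\ov\Z[1/6]$, since the complement is disconnected. Over a valuation ring of rank one and away from the residue characteristic, the bound $d$ does hold; see \cite[\S6]{HS}.

Our tool is Gabber's affine base change theorem \cite{Ga}: for a henselian pair $(C,I)$, the cohomology of a torsion sheaf is the same on $\Spec C$ and on $\Spec C/I$. It is used in a similar way for affinoid algebras by Bhatt and Mathew \cite[\S7]{BM}.

\begin{lem}\label{lem:elementary}
Let $C$ be a $B[1/\ell]$-algebra which is either elementary, or smooth of relative dimension $\le d$. Let $\sL$ be a lisse $\F_\ell$-sheaf on $U=\Spec C$. Then $H^i_\et(U,\sL)=0$ for $i>d$.
\end{lem}
\begin{proof}
We may assume that $\ell$ is a unit in $B$. Suppose first that $C$ is smooth. Let $\eta\colon\Spec K\to\Spec B$ be the generic point. The local rings of $B$ are strictly henselian with fraction field $K$, so $R\eta_*\F_\ell=\F_\ell$. By smooth base change, the same holds for $\eta_U\colon U_K\to U$. Hence $R\eta_{U*}\eta_U^*\sL=\sL$, as can be checked \'etale locally. So $H^i_\et(U,\sL)=H^i_\et(U_K,\sL)$, which vanishes for $i>d$ by Artin's theorem \cite[Exp.~XIV]{SGA4}.

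Now let $C$ be elementary. We may assume that it is reduced. \'Etale algebras lift along surjections of rings \cite[Tag~04D1]{St}. So $U$ is a closed subscheme of an affine scheme $\wt U$ which is \'etale over $B[t_1,\dots,t_e]$. The sheaf $\sL$ extends to a lisse sheaf on the henselization of $\wt U$ along $U$, and hence to a lisse sheaf $\wt\sL$ on some affine \'etale neighbourhood of $U$. By Gabber's theorem,
\[
H^i_\et(U,\sL)=\varinjlim H^i_\et(U',\wt\sL),
\]
where $U'$ runs through the smaller affine \'etale neighbourhoods. Each $U'$ is smooth over $B$ of relative dimension $e\le d$, so the first case applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:artin}]
By \S\ref{sec:models}, $X$ is closed in a finitely presented affine $B$-scheme of relative dimension $\le d$. So we may assume that $A$ is finitely presented. By limits and d\'evissage, we may assume that $\sF$ is the pull-back of a constructible $\F_\ell$-sheaf $\sF_0$ on a model $\Spec A_0$. We use Noetherian induction on $\Spec A_0$.

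By Lemma~\ref{lem:strat}, there is a nonempty $D(f)\subset\Spec A_0$ on which $\sF_0$ is lisse and $\ell$ is either invertible or nilpotent, and such that $A[1/f]$ is elementary. Let $u\colon U=\Spec A[1/f]\to X$ and $\iota\colon Z=\Spec A/f\to X$ be the inclusions, and put $\sL=\sF|_U$. By induction the theorem holds for $\iota_*\iota^*\sF$. It remains to treat $u_!\sL$.

If $\ell$ is nilpotent on $U$, then $u_!\sL$ is supported on the affine $\F_\ell$-scheme $\Spec A/\ell$. Such a scheme has $\ell$-cohomological dimension at most one, by \cite[Exp.~X, Th\'eor\`eme~5.1]{SGA4} and passage to the limit.

Suppose that $\ell$ is invertible on $U$, and let $X^h$ be the henselization of $X$ along $Z$. The triangle $u_!\sL\to Ru_*\sL\to\iota_*\iota^*Ru_*\sL$ and Gabber's theorem give a fibre sequence
\[
R\Gamma_\et(X,u_!\sL)\to R\Gamma_\et(U,\sL)\to R\Gamma_\et(U\times_XX^h,\sL).
\]
The scheme $U\times_XX^h$ is a cofiltered limit of affine \'etale $U$-schemes, all of which are elementary. By Lemma~\ref{lem:elementary}, the last two complexes lie in degrees $\le d$. So the first lies in degrees $\le d+1$.
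\end{proof}

\section{Comparison of motivic and syntomic cohomology}\label{sec:compare}

We call a field \emph{$d$-small} if it has transcendence degree at most $d$ over an algebraically closed subfield. An algebraic extension of a $d$-small field is $d$-small. So is the residue field of a valuation on a $d$-small field. Indeed, a valuation on an algebraically closed field has algebraically closed residue field, and transcendence degree does not increase on passing to residue fields. All residue fields of $A$ are $d$-small.

\begin{thm}\label{thm:compare}
Let $C$ be a ring whose residue fields are all $d$-small. For $j\ge d$, the map $\Z/p(j)(C)\to S(j)(C)$ is an equivalence.
\end{thm}

Let $G$ be the cofibre of $\Z/p(j)\to S(j)$. By (M1), (S1) and (S4), it is a finitary cdh sheaf with values in nonnegative cohomological degrees. In particular, it is insensitive to nil ideals. Blowing up $\Spec A$ can increase the relative dimension over $B$, so we cannot argue by induction on blow-ups. We pass instead to limits of blow-ups, in the manner of Zariski.

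\begin{lem}\label{lem:val}
We have $G(V)=0$ for every valuation ring $V$ with $d$-small fraction field.
\end{lem}
\begin{proof}
The Nisnevich local rings of $\Spec V$ are henselian valuation rings with $d$-small fraction fields. As $G$ is bounded below, we may assume that $V$ is henselian. Such a ring is a point of the cdh topology, so $G(V)=\tau^{>j}S(j)(V)$. Let $E$ be the residue field of $V$, which is $d$-small.

If $p\ne0$ in $E$, then $S(j)(V)=R\Gamma_\et(E,\mu_p^{\otimes j})$, and this lies in degrees $\le d$. If $p=0$ in $E$, the first term in (S1) vanishes, since $V$ is henselian. By (S2), the only possible cohomology group of $G(V)$ is then $T^j(V)=T^j(E)$. It vanishes by Corollary~\ref{cor:smoothp}, because $E$ is a filtered colimit of smooth algebras of dimension $\le d$ over an algebraically closed field.
\end{proof}

\begin{lem}\label{lem:limit}
Let $(Y_\lambda)$ be a cofiltered system of schemes, with limit $Y$ in locally ringed spaces. If $G(\sO_{Y,y})=0$ for all $y\in Y$, then $\varinjlim G(Y_\lambda)=0$.
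\end{lem}
\begin{proof}
Take the colimit of the first quadrant Zariski descent spectral sequences for the $G(Y_\lambda)$. Cohomology commutes with limits of spectral spaces \cite[Tag~0A37]{St}. So the resulting $E_2$-terms are cohomology groups of sheaves on $Y$. As $G$ is finitary, their stalks are the groups $H^bG(\sO_{Y,y})$, which vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Suppose that the theorem is false. Let $n$ be the least integer such that $H^nG(C)\ne0$ for some ring $C$ as in the statement, and choose $\alpha\ne0$ in this group.

\smallskip
\emph{Step 1.} By finitariness and Zorn's lemma, we may replace $C$ by a quotient so that $\alpha$ is nonzero but vanishes on every proper quotient of $C$. If $ab=0$ with $a,b\ne0$, cdh descent gives an exact sequence
\[
0=H^{n-1}G(C/(a,b))\to H^nG(C)\to H^nG(C/a)\oplus H^nG(C/b),
\]
which forces $\alpha=0$. So $C$ is a domain.

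\smallskip
\emph{Step 2.} For a nonzero finitely generated ideal $I$, let $X_I$ be the blow-up of $X=\Spec C$ along $I$. These form a cofiltered system when the ideals are ordered by divisibility. The local rings of its limit are valuation rings of the fraction field of $C$. By Lemmas~\ref{lem:val} and~\ref{lem:limit}, $\alpha$ vanishes on some $X_I$.

Fix $0\ne f\in I$. Let $J$ run through the finitely generated ideals containing a power of $f$, and put $E_J=X_J\times_X\Spec C/f$. We have exact sequences
\[
H^{n-1}G(E_J)\to H^nG(C)\to H^nG(X_J)\oplus H^nG(C/f).
\]
Indeed, $X_J$ is a cofiltered intersection of finitely presented projective $X$-schemes which are isomorphic to $X$ over $D(f)$, so this follows from cdh descent and finitariness. The image of $\alpha$ on the right vanishes for $J=I$. We therefore get a contradiction once we show that $\varinjlim_JG(E_J)=0$.

\smallskip
\emph{Step 3.} The local rings of $\varprojlim E_J$ have the form $O/f$, where $O$ is a local ring of $\varprojlim X_J$ in which $f$ is not a unit. Every finitely generated ideal of $O$ containing a power of $f$ is principal. To see this, clear denominators by an element of $C$ which divides a power of $f$ in $O$. The ideal then becomes $JO$ for one of our ideals $J$, and $JO$ is principal.

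Put $\fq=\bigcap_mf^mO$. If $g\notin f^mO$, the principal ideal $(g,f^m)$ of the local ring $O$ must be generated by $g$. So every element outside $\fq$ divides a power of $f$. No element of $\fq$ does so, since $f$ is a nonunit in a domain. It follows that $\fq$ is prime, and that of any two elements outside $\fq$ one divides the other. Thus $O/\fq$ is a valuation ring.

The fraction field of $O/\fq$ is a residue field of $C$, because $f\notin\fq$ and $O[1/f]$ is a localization of $C$. So $(O/f)_\red$, being a reduced quotient of $O/\fq$, is a valuation ring with $d$-small fraction field. Lemma~\ref{lem:val} gives $G(O/f)=0$, and Lemma~\ref{lem:limit} gives $\varinjlim_JG(E_J)=0$.
\end{proof}

\section{Vanishing theorems with torsion coefficients}\label{sec:vanish}

\subsection{The general case}

\begin{lem}\label{lem:T}
We have $T^j(A)=0$ for $j>d$.
\end{lem}
\begin{proof}
By (S2) we may assume that $p=0$ in $A$. By finitariness we may assume that $A$ has a model, and we use Noetherian induction on it. Choose $f$ as in Lemma~\ref{lem:strat}, and put $C=A_\red$. Then $C[1/f]$ is smooth of relative dimension $\le d$ over $B/J$. We may replace $J$ by $\sqrt{J+pB}$, so that $B/J$ is perfect. By (S3), $S(j)$ vanishes on all ind-\'etale $C[1/f]$-algebras.

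Let $C^h$ be the henselization of $C$ along $f$. Nisnevich descent now shows that $S(j)(C)\to S(j)(C^h)$ is an equivalence. By (S2),
\[
T^j(A)\cong T^j(C)\cong T^j(C^h)\cong T^j(C/f)\cong T^j(A/f).
\]
The last group vanishes by induction.
\end{proof}

\begin{thm}\label{thm:vanish}
For $j\ge d$, we have $H^i(A,\Z/p(j))=0$ whenever $i>\max(j,d+1)$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:compare}, this group is $H^i(S(j)(A))$. In the fibre sequence of (S1), the first term has no cohomology in degree $i$ by Theorem~\ref{thm:artin}. The last term has none if $i>j+1$, by (S2). If $i=j+1$, the hypothesis forces $j>d$, and Lemma~\ref{lem:T} applies.
\end{proof}

\subsection{The boundary case}
Even over a field, $H^{d+1}(A,\Z/p(d))$ need not vanish. For example, the Picard group of the affine cuspidal cubic in characteristic $p$ is not divisible. We therefore pass to divisible coefficients. The proof below includes a form of Grauert--Riemenschneider vanishing with $\Q_p$-coefficients; compare Baudin's theorem for Witt canonical sheaves \cite{Ba}.

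\begin{prop}\label{prop:boundary}
If $(*)$ holds, then $H^{d+1}(A,\Q_p/\Z_p(d))=0$.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:compare}, we may work with syntomic cohomology. If $p$ is a unit in $B$, the group already vanishes with $\Z/p$-coefficients, by Artin's theorem or Lemma~\ref{lem:elementary}. The same holds if $p=0$ in $B$ and $A$ is smooth, by Corollary~\ref{cor:smoothp}. So let $B=k$ be an algebraically closed field of characteristic $p$.

By (S2) and $p$-completeness, $\Z_p(j)^\syn$ lies in degrees $\le j+1$ on affine $k$-schemes. It therefore suffices to prove that $H^{d+1}(A,\Q_p(d))=0$. All schemes below are separated and of finite type over $k$.

\smallskip
\emph{Step 1.} We claim that $\Q_p(j)$ vanishes on schemes of dimension $<j$. We also claim that, for integral schemes of dimension $j$, its cohomology is unchanged by proper birational morphisms and injects under alterations.

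Suppose that $\Q_p(j)$ vanishes in dimensions $<e$. By cdh descent (S5), its value on a scheme of dimension $e$ is the sum of its values on the integral components, and these values are unchanged by proper birational morphisms. Let $g\colon Y'\to X'$ be finite locally free of rank $m>0$. On the homotopy groups of ${\rm TC}(X')[1/p]$, which are $\Q_p$-vector spaces, $g_*g^*$ is multiplication by $[g_*\sO]$. This is $m$ plus a nilpotent, so $g^*$ is injective. By (S5), $g^*$ is also injective on the cohomology of $\Q_p(j)$.

By flattening, every alteration becomes finite locally free after modifying its source and target. So alterations in dimension $e$ induce injections. If $e<j$, de Jong's theorem and (S3) then give vanishing in dimension $e$. Both claims follow by induction on $e$.

\smallskip
\emph{Step 2.} By Step 1, we may assume that $A$ is a domain of dimension $d$. It is enough to show that $H^{d+1}(Y,\Q_p(d))=0$ for a smooth alteration $Y\to\Spec A$. Let $X_1=\Spec\Gamma(Y,\sO_Y)$. Then $Y\times Y\to X_1\times X_1$ is proper and birational, with affine target. Step 1 in weight $2d$ gives
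\begin{equation}\label{eq:square}
H^{2d+2}(Y\times Y,\Q_p(2d))=0 .
\end{equation}

Put $M=\Z_p(d)^\syn(Y)[d]$. By (S3), $M/p$ is the fibre of $1-\kappa$ on $R\Gamma(Y,\Omega^d_Y)$, where $\kappa$ is the Cartier operator. Recall that a finite-dimensional $k$-vector space $W$ with a $p^{-1}$-linear operator $\kappa$ decomposes as
\begin{equation}\label{eq:fitting}
W=(W^{\kappa=1}\otimes_{\F_p}k)\oplus W_{\rm nil},
\end{equation}
with $\kappa$ nilpotent on $W_{\rm nil}$. The $A$-modules $H^i(Y,\Omega^d_Y)$ are finitely generated. So Lemma~\ref{lem:cartier} and \eqref{eq:fitting} show that $M/p$ has finite total cohomology. As $M$ is $p$-complete, it is a perfect complex of $\Z_p$-modules.

For affine open sets $U,U'\subset Y$, the Cartier operator on $\Omega^{2d}(U\times U')=\Omega^d(U)\otimes_k\Omega^d(U')$ is $\kappa\otimes\kappa$. By Lemma~\ref{lem:cartier} and \eqref{eq:fitting}, its fixed space is the tensor product of the two fixed spaces, and $1-\kappa$ is onto on all three modules. Zariski descent now shows that the product map
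\[
M\otimes^L_{\Z_p}M\to\Z_p(2d)^\syn(Y\times Y)[2d]
\]
is an equivalence modulo $p$. Both sides are $p$-complete, so it is an equivalence. The tensor square of $H^1(M)[1/p]$ therefore embeds in the group \eqref{eq:square}. Hence $H^1(M)[1/p]=0$, as required.
\end{proof}

\section{Proof of the torsion theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:higher}}
For a spectrum $E$, the group $\pi_nE$ is $p$-divisible if $\pi_n(E/p)=0$. It has no $p$-torsion if $\pi_{n+1}(E/p)$ or $\pi_{n+1}(E/p^\infty)$ vanishes. Part (1) thus follows from Theorem~\ref{thm:vanish}, together with Proposition~\ref{prop:boundary} for the excluded pair.

For (2), suppose first that $(n,j)\ne(d-2,d)$. Then $2j\ge n+d+3$. We claim that
\begin{equation}\label{eq:conn}
\pi_a(\Fil^jK(A)/p)=0\qquad\text{for }a\le n+1 .
\end{equation}
By \S\ref{sec:models} and finitariness, we may assume that $B=R^+$ and $A=A_0\otimes_RR^+$ for a model $(R,A_0)$. Then $A$ is integral over $A_0$, so it has finite valuative dimension and the filtration is complete.

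For $m\ge j$ and $a\le n+1$, we have $2m-a>\max(m,d+1)$. By Theorem~\ref{thm:vanish}, each graded piece $\Z/p(m)(A)[2m]$ with $m\ge j$ is $(n+2)$-connective. Thus $\Fil^jK(A)/p$ is the limit of a tower of $(n+2)$-connective spectra whose transition maps are surjective on $\pi_{n+2}$. This proves \eqref{eq:conn}, and so $\pi_n\Fil^jK(A)$ is uniquely divisible.

Now let $(n,j)=(d-2,d)$ and assume $(*)$. Then \eqref{eq:conn} holds for $\Fil^{d+1}$. We also have $H^{d+2}(A,\Z/p(d))=0$ and $H^{d+1}(A,\Q_p/\Z_p(d))=0$. Hence $\pi_n(\Fil^dK(A)/p)$ and $\pi_{n+1}(\Fil^dK(A)/p^\infty)$ vanish, and $\pi_n\Fil^dK(A)$ is again uniquely divisible.

In both cases, (M2) shows that $\pi_n\Fil^jK(A)\to K_n(A)$ is injective. So its image is uniquely divisible. \qed

\subsection{The $\gamma$-filtration}
To deduce Theorem~\ref{thm:main}, we compare the two filtrations on $K_0$.

\begin{lem}\label{lem:gamma}
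Let $C$ be any ring and $r\ge1$. Then $\Fil^rK_0(C)$ contains $F^r_\gamma K_0(C)$. It also contains $[C/I]$ for every local complete intersection ideal $I$ of codimension $r$.
\end{lem}
\begin{proof}
Let $Y$ be a smooth quasi-projective $\Z$-scheme and let $W\subset Y$ be closed of codimension $\ge r$. By (M3) and Levine's localization theorem for Bloch's complex (see \cite[Theorem~3.2]{Ge}), the map $\Z(i)(Y)\to\Z(i)(Y\setminus W)$ is an equivalence for $i<r$. Hence
\begin{equation}\label{eq:support}
\Fil^rK(Y\text{ on }W)\simeq K(Y\text{ on }W).
\end{equation}

The ideal $F^r_\gamma K_0(C)$ is generated by products of elements $\gamma^i([P]-m)$ of total weight $\ge r$, where $P$ is projective of constant rank $m$. Each such element is pulled back from a Grassmannian over $\Z$. There it is supported in codimension $\ge i$ \cite[Ch.~V, Theorem~3.9]{FL}, so it lies in $\Fil^iK_0$ by \eqref{eq:support}. The first assertion follows by multiplicativity.

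For the second, pass to an \'etale $C$-algebra $C'$ with $C'/IC'=C/I$ over which $I/I^2$ lifts to a projective module $P$ of rank $r$. After inverting an element of $1+IC'$, the map $P\to I/I^2$ lifts to a surjection $P\to IC'$. Its Koszul complex resolves $C'/IC'$. The module $P$ with this linear form is classified by a map from $\Spec C'$ to the total space $Y$ of a rank $r$ vector bundle over a Grassmannian. The zero section $W\subset Y$ pulls back to $V(IC')$, and its Koszul complex pulls back to ours. By \eqref{eq:support}, the class of $C'/IC'$ lifts to $\pi_0\Fil^rK(\Spec C'\text{ on }V(IC'))$. By Nisnevich excision, the class of $C/I$ lifts to $\pi_0\Fil^rK(\Spec C\text{ on }V(I))$.
\end{proof}

\begin{lem}\label{lem:equal}
If $\Fil^rK_0(C)$ is uniquely divisible, then it equals $F^r_\gamma K_0(C)$.
\end{lem}
\begin{proof}
The Adams operation $\psi^2$ acts on $F^i_\gamma/F^{i+1}_\gamma$ by $2^i$ \cite[Ch.~III, \S3]{FL}. So the operator $\prod_{i=0}^{r-1}(\psi^2-2^i)$ maps $K_0(C)$ into $F^r_\gamma K_0(C)$, which lies in $\Fil^rK_0(C)$ by Lemma~\ref{lem:gamma}. By (M2), this operator is bijective on the $\Q$-vector space $\Fil^rK_0(C)$.
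\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:higher} with $j=d$, $i=2d$ and $n=0$. The excluded pairs occur only if $d=2$. Now use Lemmas~\ref{lem:gamma} and~\ref{lem:equal}.
\end{proof}

\subsection{0-cycles over a field}
We now check that Theorem~\ref{thm:main} contains Theorem~\ref{thm:Krishna}.

\begin{cor}\label{cor:field}
Let $A$ be a reduced affine algebra of dimension $d\ge2$ over an algebraically closed field. Then
\[
\CH^d(A)\cong F^dK_0(A)=F^d_\gamma K_0(A)\cong H^{2d}(A,\Z(d)),
\]
and these groups are uniquely divisible.
\end{cor}
\begin{proof}
Theorem~\ref{thm:main} gives $F^dK_0(A)\subset F^d_\gamma K_0(A)$. Conversely, a product of $\gamma$-classes of weight $r\ge d$ is pulled back from a product of Grassmannians. There it is a combination of classes $[\sO_W]$, with $W$ of codimension $\ge r$. A general translate of $W$ has the same class. By Kleiman's theorem, its preimage in $\Spec A$ is a finite set of smooth points of height $d$, and is empty if $r>d$. So $F^d_\gamma K_0(A)=F^dK_0(A)$ and $F^{d+1}_\gamma K_0(A)=0$. The last isomorphism now follows from Theorem~\ref{thm:higher}, Lemma~\ref{lem:equal} and (M2).

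For the first isomorphism we argue as in \cite[\S7]{Kr}. By the Murthy--Swan Bertini theorem, every class in $\CH^d(A)$ is the cycle of a product $I$ of distinct smooth maximal ideals of height $d$. Suppose that $[A/I]=0$ in $K_0(A)$. Since $F^dK_0(A)$ is torsion-free, $I$ is a complete intersection by \cite[Corollary~3.4]{Mu}. Its cycle is then zero by \cite[Lemma~2.2]{LW}.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Corollary~\ref{cor:cover}]
Write $R=P/I$, where $P$ is a polynomial ring over $\Z$, possibly in infinitely many variables. Theorem~\ref{thm:main} applies to the $P^+$-algebra $A\otimes_PP^+$. The functor $F^d_\gamma K_0$ is finitary. So the conclusion holds over $A\otimes_PP'$ for some finite subextension $P\subset P'\subset P^+$. Take $R'=P'/IP'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graded}]
Let $\xi\in F^d_\gamma K_0(A)$. Since $K_0(B)=\Z$, it lies in the kernel of $K_0(A)\to K_0(B)$. The homomorphism $A\to A[t]$, $a\mapsto at^{\deg a}$, embeds this kernel naturally in $NK_0(A)$. We have $NK_0(A)_\Q\cong NK_0(A_\Q)$ by \cite{We}. So $\xi$ is torsion if it vanishes in $K_0(A_\Q)=K_0((A_\Q)_\red)$.

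It does vanish there. If $\dim A_\Q<d$, this holds for dimension reasons. Otherwise it follows from Corollary~\ref{cor:field}, since $\CH^d$ vanishes for reduced graded algebras of dimension $d\ge2$ over $\ov\Q$ \cite[\S6.4]{KS}. Hence $\xi=0$ by Theorem~\ref{thm:main}.
\end{proof}

\section{Sharpness of the hypotheses}\label{sec:sharp}

\subsection{Proof of Theorem~\ref{thm:sharp}(1)}
We use the classical fact that absolute differentials appear in $SK_1$ of singular curves (see \cite{Kru}). The point is that the differentials of $\ov\Z$, unlike those of an algebraically closed field, have torsion.

Let $R=\ov\Z[1/2]$ and $C=R[x,y]/(y(y-x^2))$. Then
\[
A=R[x,y]\times_CR[x,y],\qquad C=R[x]\times_{R[x]/(x^2)}R[x],
\]
and all maps in these two squares are surjective. For each of these augmented $R$-algebras, let $\wt K_n$ be the kernel of the map to $K_n(R)$. It vanishes on polynomial rings, since $R$ is a filtered union of Dedekind domains. Milnor's Mayer--Vietoris sequences \cite[Theorems~3.3 and~6.4]{Mi} and van der Kallen's theorem \cite{vdK}, which applies as $1/2\in R$, give
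\[
\wt K_0(A)\cong\wt K_1(C)\cong\wt K_2(R[x]/(x^2))\cong\Omega^1_{R/\Z}.
\]
We have $K_0(R)=\Z$ and $C^\times=R^\times$, so the units--Picard sequence gives ${\rm Pic}(A)=0$. As $F^2_\gamma K_0$ is the kernel of rank and determinant \cite{FL}, we get $F^2_\gamma K_0(A)=\wt K_0(A)$.

The group $\Omega^1_{R/\Z}$ is the colimit of the finite groups $\Omega^1_{\sO_L[1/2]/\Z}$, as $L$ runs through the number fields. The transition maps are injective, because extensions of rings of integers are faithfully flat, generically \'etale local complete intersections (compare \cite{Fo}). The group attached to $L$ is nonzero if an odd prime ramifies in $L$. So $\Omega^1_{R/\Z}$ is a nonzero torsion group.

For $d\ge2$, let $A_d=A[u_1^{\pm1},\dots,u_{d-2}^{\pm1}]$. It is finitely generated and flat over $\ov\Z$, with reduced fibres, and $\dim(A_d/\ov\Z)=d$. By the fundamental theorem of $K$-theory, multiplication by $\{u_1,\dots,u_{d-2}\}$ embeds $K_0(A)$ in $K_{d-2}(A_d)$. We have $K_1=\Fil^1K_1$ by (M1). So Lemma~\ref{lem:gamma} and multiplicativity give a nonzero torsion element $\xi\in\Fil^dK_{d-2}(A_d)$.

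Any lift of $\xi$ to $\pi_{d-2}\Fil^dK(A_d)$ is torsion by (M2). Its image in $H^{d+2}(A_d,\Z(d))$ is nonzero, because $\Fil^{d+1}K_{d-2}(A_d)$ is torsion-free by Theorem~\ref{thm:higher}. So both excluded cases fail. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}(2) and (3)}
Following an idea of Mohan Kumar \cite{MK}, we remove from projective space a hypersurface whose closed points have degrees with a common factor.

\begin{lem}\label{lem:norm}
Let $B$ be any domain, with fraction field $K$, and let $e\ge1$. Suppose that some $\theta$ is algebraic over $K$ of degree $m>e!$. Then there is an affine open subscheme $U\subset\P^e_B$ such that $F^e_\gamma K_0(U)$ has nonzero torsion.
\end{lem}
\begin{proof}
Let $N\in B[x_0,\dots,x_e]$ be a nonzero scalar multiple of the norm from $K(\theta)$ of $\sum_i\theta^ix_i$. Let $U$ be the complement of its zero locus. Put $h=1-[\sO(-1)]$, so that $h^e\in F^e_\gamma K_0(U)$. We have $h^{e+1}=0$. We also have $(1-h)^m=1$, since $N$ trivializes $\sO(m)$ on $U$. Multiplying by $h^{e-1}$ gives $mh^e=0$.

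Let $D\subset\P^e_K$ be the zero locus of $N$. Let $Z\subset D$ be an integral closed subscheme, with function field $E$, and let $K'$ be the algebraic closure of $K$ in $E$. Some conjugate $\theta'$ of $\theta$ is a root of the nonzero polynomial $\sum_ix_iT^i\in E[T]$, where the $x_i$ are coordinates of the generic point of $Z$. The minimal polynomial of $\theta'$ over $E$ has coefficients in $K'$, so $[K'(\theta'):K']\le e$. It follows that $[K':K]$ is divisible by $m'=m/\gcd(m,e!)>1$.

The normalization of $Z$ is a $K'$-scheme, so the Euler characteristic over $K$ of its structure sheaf is divisible by $m'$. These sheaves generate $G_0(D)$. By localization, the Euler characteristic induces a homomorphism $K_0(U_K)\to\Z/m'$. It sends $h^e$ to $1$, so $h^e\ne0$ in $K_0(U)$.
\end{proof}

For (2), apply the lemma with $B=k[t]$, $\theta=t^{1/m}$ and $e=d-1$. For (3), the field $K$ has algebraic elements of unbounded degree. This is clear if $K$ is imperfect, and otherwise follows from the primitive element theorem and the Artin--Schreier theorem. So the lemma applies with $e=d$. \qed

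\end{document}
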